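\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\DF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Scal}{Scal}
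\DeclareMathOperator{\dv}{div}

\title[A sharp condition for weighted stability]{A sharp $L^2$--$L^\infty$ condition for weighted K-stability of polytopes and extremal metrics on toric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delcroix and Jubert proved that a semisimple principal toric fibration with Fano fiber carries an extremal K\"ahler metric when an explicit function on its moment polytope is at most $1$. We replace this pointwise bound by a condition involving a mean, a standard deviation and a maximum. For Fano fibrations we determine, up to a boundary curve, which upper bounds on the $L^2$ norm and on the maximum of the extremal potential force existence. In particular, an $L^2$ norm at most $1$ is enough in every dimension, and no larger constant works, even for toric Fano manifolds.
\end{abstract}

\maketitle

\section{Introduction}

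When Calabi introduced extremal K\"ahler metrics \cite{Cal82}, he also constructed them on ruled manifolds by solving an ordinary differential equation. His examples set a standard that is still hard to meet: one would like to read the existence of an extremal metric from the numerical data of a manifold and of its K\"ahler class.

Semisimple principal toric fibrations \cite{ACGT,AJL} are a natural testing ground, since they include toric manifolds and many projective bundles. Extending the toric picture of Donaldson \cite{Don}, Jubert \cite{Jub} showed that existence on such a fibration amounts to the uniform positivity of a linear functional on the convex functions over a polytope. This still leaves infinitely many inequalities to verify. Zhou and Zhu \cite{ZZ} found a pointwise sufficient condition for toric manifolds, and Delcroix and Jubert \cite{DJ} extended it to fibrations. In the Fano case, it asks that the Mabuchi constant be at most $1$.

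The threshold $1$ has since received a geometric explanation. It is the threshold for Mabuchi solitons \cite{Yao,HN,ALN}, and Nakamura \cite{Nak} identified the condition of \cite{DJ} with the positivity of a soliton weight. Solitons therefore give no information beyond it. Past this threshold, existence has been obtained for particular families, such as $\P^1$-bundles \cite{ACGTIII} and rank four bundles over curves of genus at most one \cite{Jub26}. Some condition is needed: Hwang, Sato and Yotsutani \cite{HSY} report toric Fano manifolds of dimension $73$ and higher without extremal metrics. In this article we use a property that plays no role in the pointwise condition, the log-concavity of the Duistermaat--Heckman measure, and we obtain a criterion that is sharp.

To state it we need one curve. Let $b_\lambda$ and $V_\lambda$ be the mean and the variance of the probability measure $\nu_\lambda$ on $[0,1]$ with density proportional to $e^{-\lambda y}$, and set
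\begin{equation}\label{eq-curve}
S_\lambda=\frac{b_\lambda}{\sqrt{V_\lambda}},\qquad
M_\lambda=\frac{b_\lambda(1-b_\lambda)}{V_\lambda}
=\frac{\lambda(\sinh\lambda-\lambda)}{\cosh\lambda-1-\lambda^2/2}-1 .
\end{equation}
As $\lambda$ runs from $0$ to $+\infty$, $S_\lambda$ decreases from $\sqrt3$ to $1$ and $M_\lambda$ increases from $3$ to $+\infty$. Define
\[
\m(S)=\begin{cases}+\infty & \text{if } 0\le S\le 1,\\ M_\lambda & \text{if } S=S_\lambda,\ \lambda\geq 0,\\ 3 & \text{if } S\geq\sqrt3,\end{cases}
\qquad\quad
\begin{array}{c|ccccc}
S^2 & 1.07&1.23&1.71&2.20&3\\ \hline
\m(S) & 5.43&4.09&3.27&3.07&3
\end{array}
\]
where the table gives rounded values. Let $\cR=\{(S,M)\mid S\geq0,\ M\geq\m(S)\}$, and let $\Phi(S,M)$ be the largest $c>0$ such that $(S,M)\in c\cR$, with $\Phi=0$ if $SM=0$. Thus $\Phi(S,M)<1$ if and only if $M<\m(S)$, and $\Phi(S,M)\le\min(S,M/3)$.

Now let $Y$ be a semisimple principal toric fibration with a compatible K\"ahler class; details are recalled in Section~\ref{sec-origin}. Its base is a product of manifolds of dimensions $n_a$ and constant scalar curvatures $s_a$. Its fiber has moment polytope $P=\{L_j\geq0\}$. The bundle and the class are described by affine functions $p_a+c_a$, positive on $P$, and $l_\ext$ is the extremal affine function. Fix an interior point $x_0$ of $P$, put $t=\max_jL_j(x_0)$, and
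\begin{equation}\label{eq-Theta-intro}
\Theta(x)=\frac t2\,l_\ext(x)-\dim Y+\sum_a\frac{2n_a(p_a(x_0)+c_a)-ts_a}{2(p_a(x)+c_a)} .
\end{equation}
Let $\mu$ be the probability measure on $P$ with density proportional to $\prod_a(p_a+c_a)^{n_a}$. For a continuous function $h$ on $P$, write $\av h$ for its mean, $S(h)$ for its standard deviation, and $M(h)=\max_Ph-\av h$.

\begin{theorem}\label{thm-main}
The given class on $Y$ contains an extremal K\"ahler metric in each of the following cases.
\begin{enumerate}
\item[(a)] There is an affine function $\theta\geq\Theta$ on $P$ with
$\av\theta+\Phi\bigl(S(\theta),M(\theta)\bigr)<1$.
\item[(b)] One has $2n_a(p_a(x_0)+c_a)\geq ts_a$ for all $a$, and $\Theta+2\av\Theta<3$ at the vertices of $P$.
\end{enumerate}
\end{theorem}

The fiber need not be Fano, and (a) makes no assumption on the $s_a$. For a Fano fiber with a multiple of its anticanonical class and $x_0=0$, one has $\av\Theta=0$. In that setting, \cite[Theorem~1.1]{DJ} is case (b) under the stronger hypothesis $\Theta\le1$.

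When $Y$ is a Fano fibration with its anticanonical class, $\Theta$ is the affine function $\theta_Y=\frac12l_\ext-\dim Y$, the normalized potential of the extremal vector field. Its maximum $M_Y$ is the Mabuchi constant. We denote by $S_Y$ its $L^2$ norm for the normalized volume.

\begin{corollary}\label{cor-fano}
A Fano semisimple principal toric fibration $Y$, for instance a toric Fano manifold, has an extremal K\"ahler metric in $2\pi c_1(Y)$ as soon as
\[ M_Y<\m(S_Y). \]
In particular it has one whenever $S_Y\le1$, whatever the value of $M_Y$.
\end{corollary}

If $b$ and $\Sigma$ are the barycenter and the covariance matrix of $\mu$, then $S_Y^2=b^T\Sigma^{-1}b$. Wang and Zhu \cite{WZ} proved that a toric Fano manifold is K\"ahler--Einstein when the origin is the barycenter of its polytope. Corollary~\ref{cor-fano} says that it remains extremal as long as the origin lies in the ellipsoid of inertia $\{(x-b)^T\Sigma^{-1}(x-b)\le1\}$. It also gives a dimension-free gap for the Calabi energy (Corollary~\ref{cor-calabi}). No part of the curve can be improved.

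\begin{theorem}\label{thm-sharp}
Let $S>1$ and $M>\m(S)$. There is a toric Fano manifold $Y$ with $S_Y<S$ and $M_Y<M$ which has no extremal K\"ahler metric in $2\pi c_1(Y)$.
\end{theorem}

So the bounds $S_Y\le S$, $M_Y\le M$ force existence if $M<\m(S)$, and do not if $M>\m(S)$. We do not decide the borderline case $M=\m(S)$. The dimensions of our counterexamples are not bounded, so better conditions may hold in a fixed dimension. The next family is out of reach of any fixed bound on the Mabuchi constant.

\begin{prop}\label{prop-blowup}
Let $1\le k\le5$ and $n\geq2k$. The blowup $Y$ of $\P^n$ along the $k$ subspaces $\{Z_{2i-1}=Z_{2i}=0\}$, $1\le i\le k$, has an extremal K\"ahler metric in $2\pi c_1(Y)$. Its Mabuchi constant is asymptotic to $2n/7$ as $n\to\infty$.
\end{prop}

The proofs rest on a covariance inequality for convex functions, Theorem~\ref{thm-cov}. If it failed, an optimal convex function would cut the polytope into pieces on which it is affine. We select a piece that is stable under dilations away from a suitable center, show that it carries a log-concave measure, and reach a contradiction on that piece. The radial integration by parts comes from \cite{ZZ,DJ}. The study of the pieces of an optimal destabilizer goes back to Donaldson \cite{Don} and Sz\'ekelyhidi \cite{Sze}.

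Section~\ref{sec-polytopes} contains the convex geometry and the sufficient condition for labelled polytopes. Section~\ref{sec-origin} recalls the link with fibrations, and Section~\ref{sec-appl} derives Theorem~\ref{thm-main} and Corollary~\ref{cor-fano}. Section~\ref{sec-examples} is devoted to examples, including Proposition~\ref{prop-blowup} and Theorem~\ref{thm-sharp}. The calculus needed for the curve \eqref{eq-curve} is in the appendix.

\section{Weighted K-stability of labelled polytopes: a sharp condition}\label{sec-polytopes}

\subsection{Weighted K-stability}

Let $P=\{L_j\geq0\}\subset\R^\ell$ be a compact polytope with nonempty interior $P^0$, labelled by one affine function $L_j$ for each facet $F_j$. The measure $d\sigma$ on $\partial P$ is given on $F_j$ by $dL_j\wedge d\sigma=-dx$. A function on $P$ is said to be $C^1$ if it has a $C^1$ extension to a neighborhood. Let $v$ be a positive $C^1$ function and $w$ a continuous function on $P$. Put
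\[
\DF(f)=2\int_{\partial P}fv\,d\sigma-\int_Pfw\,dx,\qquad
\lVert f\rVert_J=\inf_{l\text{ affine}}\int_P\bigl(f+l-\inf_P(f+l)\bigr)dx .
\]

\begin{define}
The labelled polytope is \emph{$(v,w)$-uniformly K-stable} if there is $\varepsilon>0$ such that $\DF(f)\geq\varepsilon\lVert f\rVert_J$ for all continuous convex $f$ on $P$.
\end{define}

By uniform approximation, it suffices to test $C^1$ convex functions.

We assume throughout that $v$ is \emph{log-concave}, and we let $\mu$ be the probability measure proportional to $v\,dx$ on $P$. For a probability measure $\nu$, we write $\av\cdot_\nu$, $\Cov_\nu$, $\Var_\nu$ and $\sd_\nu$ for the mean, covariance, variance and standard deviation, and we omit the index when $\nu=\mu$. As before, $S(h)=\sd(h)$ and $M(h)=\max_Ph-\av h$. Recall that $\nu$ is log-concave if
\begin{equation}\label{eq-lc}
\nu((1-s)B_0+sB_1)\geq\nu(B_0)^{1-s}\nu(B_1)^s
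\end{equation}
for all compact sets $B_0,B_1$ and all $s\in(0,1)$. By the Pr\'ekopa--Leindler inequality, a measure with a log-concave density is log-concave.

Let $f$ be a Lipschitz convex function on $P$, and let $l_x$ be its tangent affine function at $x$, defined for almost every $x$. We normalize $f$ by subtracting its average tangent:
\[ \hat f=f-\int l_x\,d\mu(x). \]
Then $\hat f\geq0$, and $\hat f=0$ only if $f$ is affine. The average tangent of $\hat f$ is zero. Evaluating it at any point $z\in\R^\ell$ gives
\begin{equation}\label{eq-normal}
\av{d_x\hat f(x-z)}=\av{\hat f}.
\end{equation}

\subsection{The sufficient condition}

The main technical result is the following.

\begin{theorem}\label{thm-cov}
Let $f$ be a $C^1$ convex function on $P$.
\begin{enumerate}
\item If $\Theta$ is affine, then $\Cov(\Theta,\hat f)\le\Phi\bigl(S(\Theta),M(\Theta)\bigr)\av{\hat f}$.
\item If $\Theta$ is continuous and convex, then $\Cov(\Theta,\hat f)\le\frac13M(\Theta)\av{\hat f}$.
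\end{enumerate}
\end{theorem}

For example, in coordinates where $\mu$ is centered with identity covariance, (1) implies $\lvert\av{xf}-\av{\nabla f}\rvert\le\av{x\cdot\nabla f}$. We prove Theorem~\ref{thm-cov} in Sections~\ref{sec-concave}--\ref{sec-proof}, after deriving the stability condition from it.

\begin{theorem}\label{thm-polytope}
Assume that $\DF$ vanishes on affine functions. Let $x_0\in P^0$, $t=\max_jL_j(x_0)$ and
\begin{equation}\label{eq-Theta}
\Theta(x)=\frac{t\,w(x)}{2v(x)}-\ell-\frac{d_xv(x-x_0)}{v(x)} .
\end{equation}
Suppose that $\Theta\le\theta+\Psi$ on $P$, where $\theta$ is affine, $\Psi$ is continuous and convex, and
\[ \gamma:=\av{\theta+\Psi}+\Phi\bigl(S(\theta),M(\theta)\bigr)+\tfrac13M(\Psi)<1 . \]
Then the labelled polytope is $(v,w)$-uniformly K-stable.
\end{theorem}

\begin{proof}
For a Lipschitz function $g$, the divergence theorem applied to $gv\,(x-x_0)$ gives
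\begin{equation}\label{eq-stokes}
\sum_jL_j(x_0)\int_{F_j}gv\,d\sigma-\frac t2\int_Pgw\,dx=\av{d_xg(x-x_0)-\Theta g}\int_Pv\,dx .
\end{equation}
Take $g=\hat f$, with $f$ convex and $C^1$. Since $\hat f\geq0$, the left-hand side is at most $\frac t2\DF(\hat f)=\frac t2\DF(f)$. By Theorem~\ref{thm-cov}, $\av{\Theta\hat f}\le\av{(\theta+\Psi)\hat f}\le\gamma\av{\hat f}$. Using \eqref{eq-normal}, we get
\[ \frac t2\DF(f)\geq(1-\gamma)\int_P\hat fv\,dx\geq(1-\gamma)(\min_Pv)\lVert f\rVert_J . \qedhere \]
\end{proof}

\begin{remark}\label{rem-monotone}
Suppose that the polytope is monotone, that is, $L_j(x_0)=t$ for all $j$. Then the left-hand side of \eqref{eq-stokes} equals $\frac t2\DF(g)$. Taking $g$ affine gives $\av\Theta=0$ and $\av{\Theta\,(x-x_0)}=\av{x-x_0}$. If the polytope is not monotone, passing to $\max_jL_j(x_0)$ loses information, and we do not claim that Theorem~\ref{thm-polytope} contains the cone-by-cone condition of \cite[Theorem~2.6]{DJ}.
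\end{remark}

\subsection{An inequality for concave functions}\label{sec-concave}

By Lemma~\ref{lem-curve} in the appendix, $\cR$ is closed and convex, and it contains $(S_\lambda,M_\lambda)$ for every $\lambda\in\R$. It is stable under increasing either coordinate and lies in $\{S>1,\ M\geq3\}$. Hence $\Phi$ is homogeneous of degree one, concave, and nondecreasing in each variable. It is continuous on the closed quadrant, since $0\le\Phi\le\min(S,M/3)$.

We use the localization method of Lov\'asz and Simonovits \cite{LS}, in the following form due to Fradelizi and Gu\'edon \cite{FG}. Let $C\subset\R^\ell$ be compact and convex, let $h$ be continuous on $C$, and let $\mathcal G$ be a convex, weakly continuous functional on probability measures on $C$. Then the supremum of $\mathcal G$ over the log-concave $\nu$ with $\av h_\nu\geq0$ is attained either at a Dirac mass at a point where $h\geq0$, or at a measure with log-affine density on a segment and with $\av h_\nu=0$.

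\begin{lemma}\label{lem-concave}
Let $\nu$ be a log-concave probability measure on a compact convex set $C$, and let $u,\phi$ be nonnegative continuous concave functions on $C$. Then
\begin{equation}\label{eq-concave}
-\Cov_\nu(u,\phi)\le\Phi\bigl(\sd_\nu\phi,\av\phi_\nu\bigr)\av u_\nu .
\end{equation}
\end{lemma}

For the uniform measure on an interval, this contains the classical inequality $\av{u\phi}_\nu\geq\frac23\av u_\nu\av\phi_\nu$, see \cite{Bar}.

\begin{proof}
We may assume $\av u_\nu=1$. The functional
\[ \mathcal G(\nu)=\av{(1-u)\phi}_\nu-\Phi(\sd_\nu\phi,\av\phi_\nu) \]
is continuous, and it is convex because $\sd_\nu\phi$ is concave in $\nu$. It is nonpositive at Dirac masses where $u\geq1$. By localization with $h=u-1$, it remains to prove \eqref{eq-concave} for $\nu=\nu_\lambda$ on $[0,1]$, with $\lambda\in\R$.

Write $\phi=\phi_1+\phi_2$, where $\phi_1$ is affine and $\phi_2$ is orthogonal to affine functions in $L^2(\nu)$. If the concave function $\phi_2$ is nonzero, there are $0<y_0<y_1<1$ such that $\phi_2\geq0$ on $[y_0,y_1]$ and $\phi_2\le0$ outside. Otherwise some nonzero affine function would have the sign of $\phi_2$ everywhere. Thus $\phi_1\geq\phi$ at both endpoints, and $\phi_1\geq0$. Moreover, if $l$ is affine and agrees with $u$ at $y_0$ and $y_1$, then $\av{u\phi_2}_\nu=\av{(u-l)\phi_2}_\nu\geq0$. So replacing $\phi$ by $\phi_1$ can only increase the left side of \eqref{eq-concave} and decrease the right side. Once $\phi$ is affine, replacing $u$ by its affine part changes neither side, and this affine part is nonnegative for the same reason.

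We may now assume that $u$ and $\phi$ are affine with slopes of opposite signs. After reflecting the interval and rescaling, $u=y+a_0$ and $\phi=1-y+a_1$ with $a_0,a_1\geq0$. Since $(S_\lambda,M_\lambda)\in\cR$,
\[ \frac{-\Cov_\nu(u,\phi)}{\av u_\nu}\le\frac{V_\lambda}{b_\lambda}\le\frac{V_\lambda}{b_\lambda}\Phi(S_\lambda,M_\lambda)=\Phi\bigl(\sqrt{V_\lambda},1-b_\lambda\bigr)\le\Phi(\sd_\nu\phi,\av\phi_\nu).\qedhere \]
\end{proof}

\subsection{Conditional measures on the pieces of a convex function}

For a nonempty compact set $E$ of affine functions on $\R^\ell$, put $f_E=\max_{l\in E}l$. Let $\Omega$ be the Borel set of points $x$ where this maximum is attained by only one element $l_x\in E$. It contains every point where $f_E$ is differentiable, so it has full measure. Let $\pi$ be the image of $\mu$ under $x\mapsto l_x$, and let $\mu=\int_E\mu_l\,d\pi(l)$ be the corresponding disintegration. The probability measure $\mu_l$ is concentrated on $\Omega_l=\{x\in\Omega\mid l_x=l\}$.

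Such disintegrations were studied by Caravenna and Daneri \cite{CD}. The next lemma is an analogue of the log-concavity of transport needles \cite{Kla}. Its proof is a discrete form of the interpolation along generalized geodesics of \cite{AGS}.

\begin{lemma}\label{lem-leaves}
If $\mu$ is any probability measure on $P$ with a log-concave density, then $\mu_l$ is log-concave for $\pi$-almost every $l$.
\end{lemma}

\begin{proof}
By approximation from outside, it is enough to prove \eqref{eq-lc} for rational $s$ and for finite unions $B_0,B_1$ of closed rational cubes. These form a countable family, so we may fix $s,B_0,B_1$. Put $B=(1-s)B_0+sB_1$. If \eqref{eq-lc} fails on a set of positive $\pi$-measure, there are $a_0,a_1>0$ and a compact set $U\subset E$ with $\pi(U)>0$ such that
\[ \mu_l(B_0)\geq a_0,\qquad\mu_l(B_1)\geq a_1,\qquad\mu_l(B)<a:=a_0^{1-s}a_1^s\qquad\text{for } l\in U . \]
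For $i=0,1$, the measure
\[ \xi_i=a_i\int_U\frac{\mu_l|_{B_i}}{\mu_l(B_i)}\,d\pi(l) \]
is carried by $B_i$, satisfies $\xi_i\le\mu$, and has image $a_i\pi|_U$ under $x\mapsto l_x$.

Let $\varepsilon>0$. Up to a null set, split $U$ into finitely many Borel sets $U_j$ of positive measure, such that two elements of $U_j$ differ by at most $\varepsilon^2$ on $P$. Pick $l_j\in U_j$ of the form $l_x$. These are distinct supporting functions of $f_E$, so their linear parts are distinct. There are constants $c_{ij}$ for which the cells
\[ A_{ij}=\{l_j+c_{ij}>l_k+c_{ik}\text{ for all }k\neq j\} \]
satisfy $\xi_i(A_{ij})=a_i\pi(U_j)$. Indeed, it suffices to minimize the function $(c_j)\mapsto\int\max_j(l_j+c_j)\,d\xi_i-a_i\sum_jc_j\pi(U_j)$, which is convex, differentiable, and proper modulo the addition of a common constant.

Among partitions $(A_j)$ with these masses, the cells $A_{ij}$ maximize $\sum_j\int_{A_j}l_j\,d\xi_i$. Comparing with the partition into the sets $\{l_x\in U_j\}$, we obtain
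\[ \sum_j\int_{A_{ij}}(f_E-l_j)\,d\xi_i\le\varepsilon^2 . \]
Let $A'_{ij}=A_{ij}\cap B_i\cap\{f_E-l_j\le\varepsilon\}$. By Markov's inequality, $\mu(A'_{ij})\geq\xi_i(A'_{ij})=a_i(\pi(U_j)-\varepsilon_{ij})$, where $\varepsilon_{ij}\geq0$ and $\sum_j\varepsilon_{ij}\le\varepsilon/a_i$.

The sets $C_j=(1-s)A'_{0j}+sA'_{1j}$ are pairwise disjoint, because they lie in the cells defined by the constants $(1-s)c_{0j}+sc_{1j}$. By convexity of $f_E-l_j$, they are contained in $Z_\varepsilon=B\cap\{f_E-f_U\le\varepsilon\}$. Log-concavity of $\mu$ gives $\mu(C_j)\geq a(\pi(U_j)-\varepsilon_{0j}-\varepsilon_{1j})$. Summing over $j$ and letting $\varepsilon\to0$, we find $\mu(Z_0)\geq a\pi(U)$. But $Z_0\cap\Omega=\{x\in B\cap\Omega\mid l_x\in U\}$, so $\mu(Z_0)=\int_U\mu_l(B)\,d\pi<a\pi(U)$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-cov}}\label{sec-proof}

We treat both cases together, and denote by $c_*$ the constant multiplying $\av{\hat f}$ in the statement. For fixed $f$ and $\Theta$, both sides are continuous in $\mu$ for the total variation norm. Let $\chi(s)=\sin^2(\pi s/2)$ on $[0,1]$, extended by $0$ on the left and by $1$ on the right. It is $C^1$ and log-concave. Multiplying $v$ by $\prod_j\chi(L_j/\varepsilon)$, we may therefore assume that $\mu=\rho\,dx$, where $\rho\in C^1(\R^\ell)$ is log-concave, positive on $P^0$ and zero elsewhere. We also assume $\av\Theta=0$, and we write $S=S(\Theta)$ and $M=M(\Theta)=\max_P\Theta$.

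\medskip\noindent\emph{Step 1: an optimal function.}
For $c>c_*$, set $z_c=\av x-\av{\Theta x}/c$. Lemma~\ref{lem-concave} with $\phi=M-\Theta$ gives
\[ L_j(z_c)=\av{L_j}-\Cov(\Theta,L_j)/c>0, \]
so $z_c\in P^0$. For Lipschitz $f$, define
\[ \cL_c(f)=\av{c\,d_xf(x-z_c)-\Theta f}=-\int f\,\bigl(c\dv((x-z_c)\rho)+\Theta\rho\bigr)dx . \]
By the choice of $z_c$, this functional vanishes on affine functions. For convex $f$, \eqref{eq-normal} then gives $\cL_c(f)=\av{(c-\Theta)\hat f}$.

Suppose that the theorem fails, so that $\cL_{c_0}(f)<0$ for some $c_0>c_*$ and some $C^1$ convex $f$. For $\delta>0$ and a nonempty compact set $E$ of affine functions, put
\[ \cJ_c(E)=\cL_c(f_E)+\delta\osc_cE,\qquad\osc_cE=\max_{l\in E}l(z_c)-\min_{l\in E}l(z_c). \]
Fix $\delta$ so small that $\cJ_{c_0}$ is negative on the set of tangents of $f$.

The functional $\cJ_c$ is invariant under translations of $E$ and homogeneous of degree one. It is continuous in $(c,E)$ for the Hausdorff distance. Fix a norm on affine functions. The sets $E$ of diameter $1$ that contain $0$ form a compact family, and we let $\Lambda(c)$ be the minimum of $\cJ_c$ on it. Then $\Lambda$ is continuous and $\Lambda(c_0)<0$. For $c>\max(c_0,M)$, both terms of $\cJ_c(E)$ are nonnegative. If both vanish, then $f_E$ is affine on $P$ and all elements of $E$ touch it at the interior point $z_c$, so $E$ is a singleton. Hence $\Lambda(c)>0$ for such $c$, and $\Lambda$ vanishes at some $c>c_0$.

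Fix this $c$ and a minimizer $E$. Divide $\Theta$ and $\delta$ by $c$, move the origin to $z_c$, and drop the index $c$. We now have $c_*<1$, the set $E$ is not a singleton, and
\begin{equation}\label{eq-min}
\cJ(E')\geq0=\cJ(E)\quad\text{for all }E'.
\end{equation}
Moreover $\cL(h)=\av{\eta h}$, where $\eta=-\dv(x\rho)/\rho-\Theta$ belongs to $L^1(\mu)$. After adding a constant to the elements of $E$, we may assume that $\max_El(0)=0$ and $\min_El(0)=-a$, with $a\geq0$. Let
\[ E_*=\{l\in E\mid l(0)=-a\}. \]

\medskip\noindent\emph{Step 2: variations.}
Call a function \emph{admissible} if it is a maximum of finitely many affine functions $d$, with $d(0)\geq0$ when $a>0$, and with $d(0)=0$ when $a=0$. We claim that, for all $l$ in a subset of $E_*$ of positive $\pi$-measure,
\begin{equation}\label{eq-leaf}
\av\eta_{\mu_l}\geq0\qquad\text{and}\qquad\av{\eta h}_{\mu_l}\geq0\quad\text{for every admissible }h .
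\end{equation}

Let $h=\max_{d\in D}d$ be admissible, and let $\psi\geq0$ be continuous on $E$. Consider
\[ E_\varepsilon=\{l+\varepsilon\psi(l)d\mid l\in E,\ d\in D\},\qquad f_{E_\varepsilon}=\max_{l\in E}\bigl(l+\varepsilon\psi(l)h\bigr). \]
As $\varepsilon\downarrow0$, the quotient $(f_{E_\varepsilon}-f_E)/\varepsilon$ stays bounded on $P$. By compactness of $E$, it tends to $\psi(l_x)h(x)$ at every $x\in\Omega$. If $a>0$, assume that $\psi$ vanishes where $l(0)\geq-a/2$. In both cases $\osc E_\varepsilon\le a$ for small $\varepsilon$, so \eqref{eq-min} gives
\[ \int_E\psi(l)\av{\eta h}_{\mu_l}\,d\pi(l)\geq0 . \]
Hence $\av{\eta h}_{\mu_l}\geq0$ for almost every $l\in E_*$. Using a countable dense family of admissible functions, we can choose the null set independently of $h$.

If $a=0$, then $E_*=E$ and $\int_E\av\eta_{\mu_l}d\pi=\cL(1)=0$, so $\av\eta_{\mu_l}\geq0$ on a set of positive measure. If $a>0$, the constant $1$ is admissible, and we only need to see that $\pi(E_*)>0$. Take $h=1$ and $\psi_k(l)=(1-k(l(0)+a))_+$, with $k>1/a$. Then $\osc E_\varepsilon=a-\varepsilon$ for $\varepsilon<1/k$, and \eqref{eq-min} gives $\int_E\psi_k\av\eta_{\mu_l}d\pi\geq\delta$. Letting $k\to\infty$ yields $\int_{E_*}\av\eta_{\mu_l}d\pi\geq\delta$. This proves the claim.

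\medskip\noindent\emph{Step 3: radial structure.}
Let $l\in E_*$, and write $dl$ for its linear part. A point $x$ lies in $\Omega_l$ exactly when
\begin{equation}\label{eq-Omega}
(dl-dl')(x)>l'(0)-l(0)\quad\text{for all } l'\in E\setminus\{l\}.
\end{equation}
The right-hand side is zero for $l'\in E_*$ and positive otherwise. So a ray $\R_{>0}\,\omega$, with $\lvert\omega\rvert=1$, meets at most one of the sets $\Omega_l$ with $l\in E_*$. If it meets one, it does so in a half-line, whose initial point we call $R(\omega)\omega$. If $a=0$, then $R(\omega)=0$. If $a>0$, then \eqref{eq-Omega} shows that $R(\omega)=1/N(\omega)\in(0,\infty)$, where
\[ N(x)=\inf_{l'\in E\setminus E_*}\frac{(dl-dl')(x)}{l'(0)-l(0)} . \]
This function depends on $l$, and is concave and positively homogeneous.

Consider the directions $\omega$ whose ray meets some $\Omega_l\cap P^0$ with $l\in E_*$, and disintegrate the surface measure on this set according to $l$. By polar coordinates and uniqueness of disintegrations, for almost every $l\in E_*$ there is a finite measure $\varpi$ on the directions belonging to $l$ such that
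\begin{equation}\label{eq-polar}
\av h_{\mu_l}=\int\!\!\int_{R(\omega)}^\infty h(r\omega)\rho(r\omega)r^{\ell-1}\,dr\,d\varpi(\omega).
\end{equation}
By Step 2 and Lemma~\ref{lem-leaves}, we can fix $l\in E_*$ such that $\nu:=\mu_l$ is log-concave and satisfies \eqref{eq-leaf} and \eqref{eq-polar}.

Let $\beta$ be the image of the measure $R^\ell\rho(R\omega)\,d\varpi$ under $\omega\mapsto R\omega$, and let $\alpha$ be its total mass. Both vanish if $a=0$. Along a ray, $\eta\rho r^{\ell-1}=-\partial_r(r^\ell\rho)-\Theta\rho r^{\ell-1}$. Integrating by parts in $r$, we get
\begin{align}
\av\eta_\nu&=\alpha-\av\Theta_\nu,\label{eq-one}\\
\av{\eta h}_\nu&=\av{(1-\Theta)h}_\nu+\int h\,d\beta\quad\text{for $h$ linear or $h=N$.}\label{eq-hom}
\end{align}
Write $\bar\Theta=\av\Theta_\nu$ and $\kappa=\alpha-\bar\Theta$. By \eqref{eq-leaf} and \eqref{eq-one}, $\kappa\geq0$. We next show that
\begin{equation}\label{eq-cut}
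\int\Theta\,d\beta\le\alpha^2-\alpha,\qquad\text{and, if $a>0$,}\qquad\alpha\av{N-1}_\nu\le1,\quad\av{\eta N}_\nu\le0 .
\end{equation}

There is nothing to prove if $a=0$, so let $a>0$. The function $N$ is a decreasing limit of minima $N_k$ of finitely many linear functions, and $1\le N\le N_k\le N_1$ on the support of $\nu$. For $s\geq1$, the functions $-N_k$ and $(s-N_k)_+$ are admissible. By dominated convergence,
\[ \av{\eta N}_\nu\le0\qquad\text{and}\qquad\av{\eta\,(s-N)_+}_\nu\geq0 . \]
Substitute $r=sR$ in \eqref{eq-polar}. The images of $\nu$ and $\eta\nu$ under $N$ have densities $\varrho$ and $-(s\varrho)'-\tau$ on $[1,\infty)$, where
\[ \varrho(s)=s^{\ell-1}\!\int R^\ell\rho(sR\omega)\,d\varpi,\qquad\tau(s)=s^{\ell-1}\!\int R^\ell(\Theta\rho)(sR\omega)\,d\varpi . \]
Since $R$ is bounded, $\varrho$ is $C^1$ and $\tau$ is continuous. Also $\varrho(1)=\alpha$ and $\tau(1)=\int\Theta\,d\beta$. Dividing $\av{\eta\,(s-N)_+}_\nu\geq0$ by $(s-1)^2$ and letting $s\downarrow1$, we find
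\[ \tau(1)\le-\alpha-\varrho'(1). \]
Finally, $W(s)=\nu(N\geq s)$ is log-concave, because $\nu$ is log-concave and $N$ is concave. As $W(1)=1$ and $W'=-\varrho$, this gives $-\varrho'(1)\le\alpha^2$ and $W(s)\le e^{-\alpha(s-1)}$. Since $\av{N-1}_\nu=\int_1^\infty W$, all of \eqref{eq-cut} follows.

\medskip\noindent\emph{Step 4: the contradiction.}
Let $K=1+\kappa+\kappa\alpha$. If $a>0$, set $u=N-1$. Since $N=1$ almost everywhere for $\beta$, \eqref{eq-hom} and \eqref{eq-cut} give $\av{\Theta N}_\nu\geq\av N_\nu+\alpha$. Therefore
\[ \Cov_\nu(\Theta,u)\geq(1-\bar\Theta)\av u_\nu+1+\kappa\geq\bigl(1-\bar\Theta+(1+\kappa)\alpha\bigr)\av u_\nu=K\av u_\nu . \]
If $a=0$, set $u=l-l'$ for some $l'\in E\setminus\{l\}$. This function is linear, so $u$ and $-u$ are both admissible. Then \eqref{eq-hom} gives $\av{(1-\Theta)u}_\nu=0$, that is, $\Cov_\nu(\Theta,u)=K\av u_\nu$.

In both cases $u\geq0$ on the support of $\nu$, and $\av u_\nu>0$. Apply Lemma~\ref{lem-concave} to $u$ and $\phi=M-\Theta$; when $a>0$, apply it to $N_k-1$ and pass to the limit. Since $\av\phi_\nu=M-\bar\Theta\le M+\kappa$, we obtain
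\begin{equation}\label{eq-K}
K\le\Phi(\sd_\nu\Theta,\,M+\kappa).
\end{equation}
In case (2) we have $M<3$, so the right-hand side is at most $(M+\kappa)/3<K$. This is a contradiction.

In case (1), the origin is the point $\av x-\av{\Theta x}$, so $\Theta(0)=-S^2$ and $\Theta+S^2$ is linear. Thus $\av{\eta\,(\Theta+S^2)}_\nu=0$, which by \eqref{eq-hom} reads
\[ \av{\Theta^2}_\nu=\bar\Theta+(1+\kappa)S^2+\int\Theta\,d\beta . \]
Together with \eqref{eq-cut} and $\bar\Theta=\alpha-\kappa$, this gives
\[ \Var_\nu\Theta\le(1+\kappa)S^2-\kappa+\alpha^2-\bar\Theta^2\le(1+\kappa)S^2+2\kappa\alpha . \]
Put $S'=\max(S,1)$ and $M'=\max(M,1)$. Then $\sd_\nu\Theta\le KS'$ and $M+\kappa\le KM'$. By \eqref{eq-K}, $\Phi(S',M')\geq1$. This forces $S'>1$ and $M'\geq3$, so that $(S',M')=(S,M)$. It contradicts $\Phi(S,M)=c_*<1$, and the proof is complete. \qed

\section{From toric fibrations to weighted polytopes}\label{sec-origin}

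We recall what is needed from \cite{ACGT,AJL}, with the conventions of \cite[Section~3]{DJ}. Let $(X,\omega_X)$ be a toric manifold under an $\ell$-dimensional torus $\T$. Its moment polytope $P$ is labelled by the primitive inward normals. Let $B=\prod_aB_a$ be a product of Hodge manifolds $(B_a,\omega_a)$ of dimensions $n_a$ and constant scalar curvatures $s_a$. Let $Q\to B$ be a principal $\T$-bundle with a connection of curvature $\sum_a\omega_a\otimes p_a$, where the $p_a$ are one-parameter subgroups of $\T$, viewed as integral linear forms on $P$. The \emph{semisimple principal toric fibration} attached to these data is $Y=(X\times Q)/\T$.

Constants $c_a$ with $p_a+c_a>0$ on $P$ determine a \emph{compatible} K\"ahler class on $Y$. The associated weights are
\begin{equation}\label{eq-weights}
v=\prod_a(p_a+c_a)^{n_a},\qquad w=\Bigl(l_\ext-\sum_a\frac{s_a}{p_a+c_a}\Bigr)v,
\end{equation}
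where $l_\ext$ is the affine function for which $\DF$ vanishes on affine functions. The weight $v$ is log-concave. The measure $\mu$ is the image of the normalized volume of $Y$ under the moment map.

\begin{theorem}[Jubert \cite{Jub}]\label{thm-jubert}
A compatible class contains an extremal K\"ahler metric if and only if $P$ is $(v,w)$-uniformly K-stable for the weights \eqref{eq-weights}.
\end{theorem}

If $X$ is Fano and $[\omega_X]=2\pi tc_1(X)$, we normalize $P$ so that $L_j(0)=t$ for all $j$. Suppose moreover that $t=1$, that each $B_a$ is K\"ahler--Einstein Fano of index $I_a$ with $I_a[\omega_a]=2\pi c_1(B_a)$, and that $p_a+I_a>0$ on $P$. Then $Y$ is Fano, the choice $c_a=I_a$ gives the class $2\pi c_1(Y)$, and $s_a=2n_ac_a$ \cite[Lemma~5.11]{AJL}. As in \cite{DJ}, we call these the \emph{Fano} semisimple principal toric fibrations. Taking $B$ to be a point gives all toric Fano manifolds.

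\section{Applications to extremal metrics}\label{sec-appl}

\subsection{Arbitrary toric fiber}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For the weights \eqref{eq-weights},
\[ \frac{d_xv(x-x_0)}{v(x)}=\sum_an_a\Bigl(1-\frac{p_a(x_0)+c_a}{p_a(x)+c_a}\Bigr). \]
Since $\dim Y=\ell+\sum_an_a$, the functions \eqref{eq-Theta} and \eqref{eq-Theta-intro} coincide. In case (a), apply Theorem~\ref{thm-polytope} with $\Psi=0$. In case (b), $\Theta$ is convex, so its maximum is reached at a vertex. Apply Theorem~\ref{thm-polytope} with $\theta=0$ and $\Psi=\Theta$, for which $\gamma=\frac13(\max_P\Theta+2\av\Theta)$. In both cases Theorem~\ref{thm-jubert} gives the metric.
\end{proof}

\subsection{Fano fiber}

By Remark~\ref{rem-monotone}, $\av\Theta=0$ when the fiber is Fano and $x_0=0$. Also $\Phi(S,M)<S$ for $S>0$, because $\cR\subset\{S>1\}$. This gives two tests which do not involve the curve.

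\begin{corollary}
Assume that $X$ is Fano, $[\omega_X]=2\pi tc_1(X)$, and $2n_ac_a\geq ts_a$ for all $a$. Take $x_0=0$. The class contains an extremal metric if
\[ 2(\dim Y+3)+\sum_a\frac{ts_a-2n_ac_a}{p_a+c_a}-t\,l_\ext>0 \]
at all vertices of $P$. It also contains one if some nonconstant affine function $\theta$ satisfies $\av\theta+S(\theta)\le1$, and $\theta\geq\Theta$ at all vertices of $P$.
\end{corollary}

Once the first two moments of $\mu$ are known, the second test is a finite convex feasibility problem in the coefficients of $\theta$.

\subsection{The anticanonical class}

\begin{proof}[Proof of Corollary~\ref{cor-fano}]
Here $t=1$, $x_0=0$ and $s_a=2n_ac_a$, so $\Theta=\theta_Y$ is affine and has mean zero. Apply Theorem~\ref{thm-main}(a) with $\theta=\theta_Y$.
\end{proof}

For a compactly supported probability measure $\xi$ with barycenter $b$ and invertible covariance matrix $\Sigma$, define
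\[ \theta_\xi(x)=b^T\Sigma^{-1}(x-b),\qquad\cL_\xi(f)=\av{d_xf(x)-\theta_\xi f}_\xi . \]
Then $\theta_\xi$ is the only affine function with $\av{\theta_\xi}_\xi=0$ and $\av{(1-\theta_\xi)x}_\xi=0$. By Remark~\ref{rem-monotone}, a Fano fibration satisfies
\begin{equation}\label{eq-fano}
\theta_Y=\theta_\mu,\qquad S_Y^2=b^T\Sigma^{-1}b=-\theta_Y(0),\qquad\DF=\Bigl(2\int_Pv\,dx\Bigr)\cL_\mu .
\end{equation}

\begin{corollary}\label{cor-calabi}
Let $Y$ be a Fano semisimple principal toric fibration of dimension $n$. If some $\T$-invariant K\"ahler form $\omega\in2\pi c_1(Y)$ satisfies
\[ \int_Y(\Scal(\omega)-2n)^2\,\omega^n\le4\int_Y\omega^n, \]
then $2\pi c_1(Y)$ contains an extremal metric.
\end{corollary}

\begin{proof}
By \cite{FM}, $2\theta_Y$ is the $L^2$ projection of $\Scal(\omega)-2n$ onto the affine functions of the moment map of $\omega$. Hence $S_Y\le1$.
\end{proof}

\begin{remark}
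One version of \cite{HSY} announced an unstable toric Fano manifold of dimension ten, with $-\theta_Y(0)\approx0.27$ and $M_Y\approx2.45$. Corollary~\ref{cor-fano} excludes this. The data given there are also inconsistent with each other. They make the mean of $(\theta_Y-1)^2$ over $\{\theta_Y>1\}$ about $2.63$, whereas it cannot exceed $(M_Y-1)^2\approx2.11$.
\end{remark}

\section{Examples}\label{sec-examples}

\subsection{A $\P^2$-bundle over $\P^3$}

Consider the bundle of \cite[Section~5.2]{DJ} with $B=\P^3$ and degrees $(1,2)$, in its anticanonical class. The weight is $v=(4+x_1+2x_2)^3$ on the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$. In barycentric coordinates $t_i$,
\[ \bigl(\av{t_it_j}\bigr)=\frac1{17220}\begin{pmatrix}1070&841&1372\\841&2492&1903\\1372&1903&5426\end{pmatrix}. \]
The equations $\av{(1-\theta_Y)t_i}=\frac13$ give the approximate values $-4.449$, $0.032$, $1.660$ for $\theta_Y$ at the vertices. So $M_Y>1$, and \cite[Corollary~1.2]{DJ} does not apply. But $S_Y^2\approx0.919$, so an extremal metric exists.

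\subsection{Blowups of projective space}

\begin{proof}[Proof of Proposition~\ref{prop-blowup}]
Put $m=n+1-2k\geq1$ and $q=m+k$. Projection from the $k$ centers makes $Y$ a Fano fibration over $(\P^1)^k$ with fiber $\P^{q-1}$. Its polytope is the simplex $\{z_i\geq0,\ z_1+\dots+z_q=q\}$, with origin at $z=(1,\dots,1)$, and $v=\prod_{i\le k}(1+z_i)$. By symmetry, $\theta_Y$ is a function of $Z=z_1+\dots+z_k$. Hence
\[ \theta_Y=\frac{\av Z-k}{\Var Z}\,(Z-\av Z),\qquad S_Y^2=\frac{(\av Z-k)^2}{\Var Z}. \]
Expanding $v$ shows that the law of $Z/q$ is a mixture of the laws $\mathrm{Beta}(k+j,m)$, for $0\le j\le k$. The mixing weights $\pi_j$ are proportional to $\binom kj\prod_{i<j}\frac q{q+i}$. In the $j$-th component, $Z-k$ has mean and variance
\[ d_j=\frac{jm}{q+j},\qquad W_j=\frac{q^2m(k+j)}{(q+j)^2(q+j+1)} . \]
Since $\Var Z\geq\sum\pi_jW_j$, the Cauchy--Schwarz inequality gives $S_Y^2\le\sum\pi_jd_j^2/W_j$. Now
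\[ \frac{d_j^2}{W_j}\le\frac{j^2}{k+j}\cdot\frac{(q-k)(q+k+1)}{q^2}\le\frac{j^2}{k+j}\Bigl(1+\frac1{4k(k+1)}\Bigr). \]
The last bound increases with $j$, while $\pi_j/\binom kj$ is nonincreasing. Therefore
\[ S_Y^2\le\Bigl(1+\frac1{4k(k+1)}\Bigr)2^{-k}\sum_{j=0}^k\binom kj\frac{j^2}{k+j}, \]
which is less than $0.93$ for $1\le k\le5$. Corollary~\ref{cor-fano} applies.

As $n\to\infty$, we have $\pi_j\to2^{-k}\binom kj$, $d_j\to j$ and $W_j\to k+j$. Thus $\av Z-k\to k/2$ and $\Var Z\to7k/4$. Since $\max Z=q$, we get $M_Y\sim2n/7$.
\end{proof}

\subsection{Unstable toric Fano manifolds near the curve}

The idea is to make the law of $\theta_Y$ close to a truncated exponential law whose support just misses the value $\theta_Y(0)$. The destabilizing function has a single crease, as in the instability test of \cite{YZ}.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Choose a rational $\lambda\geq0$ with $S_\lambda<S$ and $M_\lambda<M$. For $r\in(0,1)$, let $\xi$ be the probability measure on $[r,1]$ with density proportional to $e^{-\lambda x}$. The function $\theta_\xi$ is increasing. As $r\to0$, the pair $(\sd_\xi\theta_\xi,\theta_\xi(1))$ tends to $(S_\lambda,M_\lambda)$. Fix $r$ so small that $\sd_\xi\theta_\xi<S$ and $\theta_\xi(1)<M$. Then fix $r'>r$ so close to $r$ that $f(x)=(r'-x)_+$ satisfies
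\[ \cL_\xi(f)=-\int_r^{r'}\bigl(x+(r'-x)\theta_\xi(x)\bigr)d\xi<0 . \]
We shall construct, in three steps, a measure $\mu$ coming from a Fano fibration such that
\begin{equation}\label{eq-goal}
\sd\theta_\mu<S,\qquad\max\theta_\mu<M,\qquad\cL_\mu(f)<0 .
\end{equation}
Here $f$ is regarded as a function of the first coordinate, and the maximum is taken over the polytope. By \eqref{eq-fano} and Theorem~\ref{thm-jubert}, this is enough.

\medskip\noindent\emph{Step 1: a cutoff at $r$.}
For small $\varepsilon>0$, let $J=\lceil e^{(1+r)^2/2\varepsilon^2}\rceil$ and
\[ P_1=\{(x,y_1,\dots,y_J)\mid-1\le x\le1,\ -1-x\le y_j\le1\}. \]
This polytope is combinatorially a cube, the normals at each vertex form a lattice basis, and all its labels equal $1$ at the origin. It is thus the anticanonical polytope of a toric Fano manifold. For $\lvert a\rvert\le\varepsilon$, let $\mu_1$ be the probability measure on $P_1$ with density proportional to
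\[ v_1=\exp\Bigl(-\lambda x-\sum_{j=1}^J\frac{(y_j-a)^2}{2\varepsilon^2}\Bigr). \]
All limits in this step are taken as $\varepsilon\to0$, uniformly in $a$.

Let $G$ be a standard Gaussian variable. The law $\xi_1$ of $x$ under $\mu_1$ has density proportional to $e^{-\lambda x}(1-\zeta(x))^J$, where
\[ \zeta(x)=\frac{\Pr(a+\varepsilon G<-1-x)}{\Pr(a+\varepsilon G\le1)},\qquad\varepsilon^2\log\zeta(x)\to-\frac{(1+x)^2}2 . \]
So $(1-\zeta(x))^J$ tends to $1$ for $x>r$ and to $0$ for $x<r$. Hence $\xi_1\to\xi$ in total variation, and $\theta_{\xi_1}\to\theta_\xi$ uniformly on $[-1,1]$.

The conditional mean of $y_j$ given $x$ is $a+\varepsilon g(x)$, where $g(x)$ is the mean of $G$ conditioned to lie in $[(-1-x-a)/\varepsilon,(1-a)/\varepsilon]$. The function $g$ is uniformly bounded and tends to $0$ for $x>-1$. Therefore
\[ \av{(1-\theta_{\xi_1}(x))\,y_j}_{\mu_1}=a+o(\varepsilon). \]
This quantity is continuous in $a$ and independent of $j$, so it vanishes for some $a\in[-\varepsilon,\varepsilon]$. For that $a$, the characterization of $\theta_{\mu_1}$ gives $\theta_{\mu_1}=\theta_{\xi_1}(x)$. Consequently $\mu_1$ satisfies \eqref{eq-goal} once $\varepsilon<1$ is small enough. We fix such $\varepsilon$ and $a$.

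\medskip\noindent\emph{Step 2: making the slope integral.}
Write $-\lambda=k+\gamma$ with $k\in\Z$ and $\gamma\in[0,1)$. Choose an integer $q\geq1$ with $q\gamma\in\Z$. Let $P=P_1\times[-1,1]$, with last coordinate $y_0$, and consider the integral linear form $p_0=q(y_0-\gamma x)$. Let $\mu_2$ have density proportional to $v_2=v_1e^{-\beta p_0^2/2}$ on $P$.

Given the other coordinates, $\sqrt\beta\,p_0$ is a standard Gaussian conditioned to an interval that contains $[-(1-\gamma)\sqrt\beta,(1-\gamma)\sqrt\beta]$. So the moments of order at most two of $(x,y_1,\dots,y_J,\sqrt\beta\,p_0)$ agree with those of the product of $\mu_1$ and a standard Gaussian, up to errors exponentially small in $\beta$. Since $\sqrt\beta\,p_0=O(\sqrt\beta)$ on $P$, it follows that $\theta_{\mu_2}\to\theta_{\mu_1}$ uniformly on $P$ as $\beta\to\infty$. The law of $x$ also converges in total variation. We can therefore fix $\beta>1$ such that $\mu_2$ satisfies \eqref{eq-goal}. Up to a constant factor,
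\begin{equation}\label{eq-v2}
v_2=e^{kx+y_0}\cdot e^{-\beta p_0^2/2-p_0/q}\cdot\prod_{j=1}^Je^{-y_j^2/2\varepsilon^2+ay_j/\varepsilon^2}.
\end{equation}

\medskip\noindent\emph{Step 3: realization.}
Let $p$ be an integral linear form and let $n$ be large. A base factor $\P^{n-1}$ with one-parameter subgroup $p$ satisfies the Fano condition $p+n>0$ on $P$. It contributes $(1+p/n)^{n-1}$ to the weight, up to a constant, and this tends to $e^p$ uniformly on $P$.

Next let $\lvert\beta_2\rvert<\beta_1$. Take $i$ factors $\P^{n-1}$ with subgroup $p$, and $i$ factors $\P^{n'-1}$ with subgroup $-p$. Let $i\to\infty$ with $i/n\to(\beta_1-\beta_2)/2$ and $i/n'\to(\beta_1+\beta_2)/2$. The logarithm of their total contribution is
\[ \Bigl(\frac i{n'}-\frac in\Bigr)p-\Bigl(\frac in+\frac i{n'}\Bigr)\frac{p^2}2+O(1/i)\longrightarrow\beta_2p-\frac{\beta_1p^2}2 . \]

Every factor in \eqref{eq-v2} is of one of these two types. So $v_2$ is a uniform limit, on the fixed polytope $P$, of normalized weights of Fano fibrations over products of projective spaces. The conditions \eqref{eq-goal} are open under such limits, so one of these fibrations satisfies them. It is a bundle with toric fiber associated with a sum of line bundles over a toric base, hence a toric Fano manifold.
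\end{proof}

\appendix
\section{Convexity of the threshold curve}

\begin{lemma}\label{lem-curve}
On $[0,\infty)$, the function $S_\lambda$ decreases from $\sqrt3$ to $1$, and $M_\lambda$ increases from $3$ to $+\infty$. The set $\cR$ is closed and convex, and it contains $(S_\lambda,M_\lambda)$ for all $\lambda\in\R$.
\end{lemma}

\begin{proof}
Put $D=\cosh\lambda-1-\lambda^2/2$. Direct integration gives
\[ b_\lambda=\frac1\lambda-\frac1{e^\lambda-1},\qquad V_\lambda=-b_\lambda'=\frac D{\lambda^2(\cosh\lambda-1)},\qquad b_\lambda(1-b_\lambda)=V_\lambda+\frac{1-2b_\lambda}\lambda . \]
Hence $M_\lambda=\lambda D'/D-1$, as stated in \eqref{eq-curve}. This function is even, $M_0=3$, and $M_\lambda/\lambda\to1$ at $+\infty$. Differentiating twice,
\begin{multline*}
D^3M_\lambda''=\Bigl(4\lambda+\frac{\lambda^3}4\Bigr)\sinh2\lambda-(2+2\lambda^2)\cosh2\lambda+(8-4\lambda^2-\lambda^4)\cosh\lambda\\
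+\Bigl(\frac{\lambda^5}4+\frac{7\lambda^3}2-8\lambda\Bigr)\sinh\lambda+6\lambda^2-6 .
\end{multline*}
The right-hand side is even, and its Taylor coefficients of degrees $0$ and $2$ vanish. For even $n\geq4$, the coefficient of $\lambda^n/n!$ is $n-1$ times
\[ 2^{n-5}(n^2-18n+64)+\tfrac14n(n-2)(n^2-11n+38)-4n-8 . \]
This is $0$ for $n=4,6,8,10$ and $420$ for $n=12$. It is positive for $n\geq14$, since then $n^2-18n+64>0$ and the second term exceeds $4n+8$. So $M_\lambda$ is strictly convex, and $M_\lambda'$ increases from $0$ to $1$ on $[0,\infty)$.

We have $S_\lambda^2=M_\lambda b_\lambda/(1-b_\lambda)$, and the logarithmic derivative of $b_\lambda/(1-b_\lambda)$ is $-1/M_\lambda$. Thus
\[ \frac{2S_\lambda'}{S_\lambda}=\frac{M_\lambda'-1}{M_\lambda}<0,\qquad\m'(S_\lambda)=-\frac{2M_\lambda M_\lambda'}{S_\lambda(1-M_\lambda')}\qquad(\lambda>0). \]
Moreover $S_0=\sqrt3$, and $S_\lambda\to1$ because $b_\lambda\sim1/\lambda$ and $V_\lambda\sim1/\lambda^2$. The slope $\m'(S_\lambda)$ tends to $0$ as $\lambda\to0$, and it decreases as $\lambda$ grows. Therefore $\m$ is convex and nonincreasing on $(1,\infty)$, and it tends to $+\infty$ at $1$. So $\cR$ is closed and convex. Finally, for $\lambda<0$ we have $b_\lambda>1/2$, hence $S_\lambda^2\geq M_\lambda\geq3$ and $(S_\lambda,M_\lambda)\in\cR$.
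\end{proof}

\end{document}
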